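\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rm}{\mathcal{R}_m}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oi}{O(m^{-\infty})}

\begin{document}
\title{Sharp error asymptotics and the optimal shift of the resolvent Krylov subspace method for $C_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case error of the resolvent Krylov subspace approximation to $\varphi_j(A)v$ for contraction semigroups on Hilbert spaces. After $m$ solves with the shift $\gamma$, it is asymptotically equal to $2(\gamma(2m-\gamma))^{-(q+j)/2}\|(-A)^qv\|$. The shift $\gamma=m$ is asymptotically optimal for every smoothness $q$ and doubles the exponent known for a fixed shift. No choice of poles gives a better order. For bounded semigroups on Banach spaces, the best approximation obeys the same law for integer $q$, with a Favard constant in place of $2$.
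\end{abstract}

\section{Introduction}

Let $A$ generate a $C_0$-semigroup on a complex Banach space $X$ with $\|e^{tA}\|\le N$ for $t\ge0$. The vector $e^Av$ is the solution of $y'=Ay$, $y(0)=v$, at time one. Exponential integrators \cite{HO} need, more generally, the vectors $\varphi_j(A)v$ with
\[
\varphi_0(z)=e^z,\qquad \varphi_j(z)=\frac1{z^j}\Bigl(e^z-\sum_{l<j}\frac{z^l}{l!}\Bigr)=\int_0^1e^{tz}\frac{(1-t)^{j-1}}{(j-1)!}\,dt,\quad j\ge1 .
\]
Approximations whose accuracy does not depend on $\|A\|$ can be drawn from the resolvent Krylov subspace \cite{EH,Gr,MN}
\[
\K_n=\operatorname{span}\{v,(\gamma-A)^{-1}v,\dots,(\gamma-A)^{-m}v\},\qquad n=m+1,\quad\gamma>0 .
\]
In a Hilbert space, one uses $\varphi_j(L_n)v$, where $L_n$ is the compression of $A$ to $\K_n$. For contraction semigroups and $v\in\D(A^q)$, Grimm and G\"ockler \cite[Theorem~7.1]{GG17} proved
\begin{equation}\label{old}
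\|\varphi_j(A)v-\varphi_j(L_n)v\|\le C(\gamma,q,j)\,n^{-(q+j)/2}\,(\|v\|+\|A^qv\|).
\end{equation}
They also obtained the order $n^{-q/2}$ for the best approximation of $e^Av$ in Banach spaces \cite[Theorem~6.1]{GG17}.

Better exponents for the $\varphi$-functions have been obtained with shifts that grow with the dimension \cite{Go,GG13} and with simple poles on a vertical line \cite{GG14}. Laguerre expansions of semigroups, which use a single pole, are studied in \cite{AM}. For subdiagonal Pad\'e approximants, which have distinct complex poles, Egert and Rozendaal \cite{ER} proved the order $m^{-q}$ for contraction semigroups on Hilbert spaces and $m^{-q+1/2}$ for bounded semigroups on Banach spaces. Gomilko and Tomilov \cite{GT} reached $m^{-q}\log m$ for bounded semigroups on Hilbert spaces. The optimal repeated pole is known for the half-line \cite{An,XZ1}, and Xue and Zhang \cite{XZ2} recently treated sectors of opening less than $\pi$. As the sector opens to the half-plane, their ratio $\gamma/m$ tends to one and their geometric convergence degenerates. The half-plane is the case considered here.

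Our main result replaces \eqref{old} by an asymptotic equality. For real $q\ge0$ with $q+j>0$, the supremum over all Hilbert space contraction semigroups and all $v$ satisfies
\begin{equation}\label{main}
\sup\frac{\|\varphi_j(A)v-\varphi_j(L_n)v\|}{\|(-A)^qv\|}=\frac{2+o(1)}{\Om^{\,q+j}},\qquad \Om=\sqrt{\gamma(2m-\gamma)},
\end{equation}
as $m\to\infty$, uniformly for $m^{-1+\delta}\le\gamma\le2m-m^{1/3+\delta}$ with any small $\delta>0$. Thus the exponent in \eqref{old} is exact for a fixed shift, whereas $\gamma=m$ gives $(2+o(1))m^{-(q+j)}$. This choice does not depend on $q$, so the method still adapts to the smoothness of $v$ by itself. No shift $\gamma>0$ has a smaller asymptotic constant, and no rational Krylov subspace has a better order. We also construct single-pole approximants of order $m^{-q}$ for every bounded semigroup on every Banach space. They lose neither the factor $m^{1/2}$ of \cite{ER} nor the logarithm of \cite{GT}.

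Section~\ref{s:mot} explains the quantity $\Om$, and Section~\ref{s:pre} collects notation and functional calculi. The scalar approximation results are proved in Section~\ref{s:scal} and applied to Banach spaces in Section~\ref{s:ban}. The upper bound in \eqref{main} is proved in Section~\ref{s:hil} and the lower bound in Section~\ref{s:sharp}. Section~\ref{s:shift} deals with the choice of the poles and is followed by a conclusion.

\section{Motivation}\label{s:mot}

The following heuristic is not used in the proofs. Suppose that $A$ is skew-adjoint, as for a Schr\"odinger or wave equation. Then $e^{i\xi}$ has to be approximated on the real line. The elements of $\K_n$ are the vectors $r(A)v$ with $r$ in the space $\Rm$ of polynomials of degree at most $m$ in
\[
w=\frac{\gamma+z}{\gamma-z}.
\]
For $z=i\xi$ we have $w=e^{i\theta}$ with $\xi=\gamma\tan(\theta/2)$. As a function of $\theta$, the exponential $e^{i\xi}$ has the local frequency $d\xi/d\theta=(\gamma^2+\xi^2)/(2\gamma)$. This is at most $m$ precisely when $|\xi|\le\Om$. One therefore expects the subspace to resolve the spectral band $[-\Om,\Om]$ and, in the worst case, nothing more. The part of $v$ outside this band has norm at most $\Om^{-q}\|(-A)^qv\|$. Since $e^{L_n}$ is unitary, the method might propagate this part with the wrong sign, which accounts for the factor $2$.

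\section{Preliminaries}\label{s:pre}

We fix $0<\delta\le\frac14$. Until Section~\ref{s:shift}, $m$ is large and
\[
\gamma\in I_m:=[\,m^{-1+\delta},\;2m-m^{1/3+\delta}\,].
\]
All Landau symbols refer to $m\to\infty$ and are uniform in $\gamma\in I_m$ and in $A$ and $v$. The symbol $\Oi$ means $O(m^{-l})$ for every $l$. On the imaginary axis we use the variables $z=i\xi$, $\xi=\Om x=\gamma\tan(\theta/2)$ side by side. Put
\[
a=\frac\gamma\Om,\qquad c(x)=\frac{a^2+x^2}{a^2+1},\qquad \lambda=\frac{\Om}{1+a^2}=\frac{\sqrt\gamma\,(2m-\gamma)^{3/2}}{2m}.
\]
From $\gamma^2+\Om^2=2\gamma m$ and the definition of $I_m$, we obtain
\begin{equation}\label{par}
\frac{d\xi}{d\theta}=m\,c(x),\qquad \partial_\theta=\frac m\Om\,c(x)\,\partial_x,\qquad \tfrac12m^{\delta/2}\le\lambda\le\Om\le m .
\end{equation}
We also use $u=(1-w)/2=-z/(\gamma-z)$. On the axis, $|u|=|\sin(\theta/2)|\le\min\{1,|\xi|/\gamma\}$.

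Let $\W$ be the Banach algebra of functions $h(\xi)=\int e^{it\xi}\,d\kappa(t)$, normed by the total variation of the measure $\kappa$. The norm is invariant under dilations and under multiplication by $e^{i\xi}$, and $\|h\|_\W\le C(\|h\|_{L^2}+\|h'\|_{L^2})$. Let $\mathcal A$ be the algebra of bounded continuous functions on $\operatorname{Re}z\le0$ that are holomorphic in the interior. If $h\in\mathcal A$ has boundary values in $\W$, then $\kappa$ is supported in $[0,\infty)$. The Hille--Phillips calculus $h(A)=\int e^{tA}d\kappa(t)$ then gives $\|h(A)\|\le N\|h\|_\W$.

For a contraction semigroup on a Hilbert space, this calculus extends to a homomorphism on all of $\mathcal A$. Here $h(A)$ is the compression of $h(\tilde A)$ for a skew-adjoint dilation $\tilde A$, so $\|h(A)\|\le\sup_{i\R}|h|$ (see \cite[Chapter~III]{SF}). In either calculus, if $h$ and $(-z)^qh$ are both admissible, then
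\begin{equation}\label{prod}
\bigl((-z)^qh\bigr)(A)v=h(A)(-A)^qv,\qquad v\in\D((-A)^q)
\end{equation}
(see \cite[Chapter~3]{Ha}, and \cite[Lemma~4]{BT} for integer $q$).

\section{Approximation by rational functions with one pole}\label{s:scal}

We begin with an estimate for oscillatory integrals.

\begin{lemma}\label{osc}
Let $S\subset\R$ be compact, and let $h$ range over smooth functions supported in $S$ whose derivatives of each order are uniformly bounded. Then
\[
\int_{-\pi}^{\pi}h(x)\,e^{i(t\xi-k\theta)}\,d\theta=\Oi,
\]
uniformly in $t$ and $k$, in each of the following cases:
\begin{itemize}
\item[(a)] $S\subset(-1,1)$, $0\le t\le1$ and $k\ge m$;
\item[(b)] $S\cap[-1,1]=\emptyset$, $t=1$ and $k\le m$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{par}, the phase has the derivative $m\Psi(x)/(1+a^2)$, where
\[
\Psi(x)=t(a^2+x^2)-(1+a^2)k/m .
\]
We have $\Psi\le x^2-1$ in case (a) and $\Psi\ge x^2-1$ in case (b). Since $\Psi'=2tx$, the function $1/\Psi$ and each of its derivatives are uniformly bounded on $S$. The same holds for $c$. An integration by parts replaces $h$ by $i\lambda^{-1}c\,(h/\Psi)'$. Repeating this $l$ times gives $O(\lambda^{-l})$, and \eqref{par} completes the proof.
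\end{proof}

A family of smooth $2\pi$-periodic functions $\rho(\theta)$ is called \emph{negligible} if $\|\partial_\theta^l\rho\|_\infty=\Oi$ for every $l\ge0$. We write $\hat F_k$ for the Fourier coefficients of $F$ with respect to $\theta$.

\begin{lemma}\label{trunc}
Let $J=\{0,\dots,m\}$ or $J=\{-m,\dots,m\}$, and let $F$ be smooth and periodic with
\[
\|\partial_\theta^lF\|_\infty\le C_l\,m^l\quad(l\ge0),\qquad \sup_{k\notin J}|\hat F_k|=\Oi .
\]
For every fixed $K\in\N$, there is $r\in\operatorname{span}\{w^k:k\in J\}$ such that $F-r=u^K\rho$ with negligible $\rho$. The assumptions hold with $J=\{-m,\dots,m\}$ if $F=h(x)$ for a fixed smooth function $h$ on the projective line $\R\cup\{\infty\}$.
\end{lemma}

\begin{proof}
For $k\notin J$, the geometric mean of the bounds $\Oi$ and $C_{2l}(m/|k|)^{2l}$ gives $|\hat F_k|\le\Oi|k|^{-l}$ for every $l$. Hence $F_1=\sum_{k\notin J}\hat F_kw^k$ is negligible. Let $P$ be the polynomial in $w$ of degree less than $K$ whose derivatives of order less than $K$ agree with those of $F_1$ at $\theta=0$. Then $P$ is negligible. Since the only zero of $u$ is a simple one at $\theta=0$, Taylor's formula shows that $\rho=(F_1-P)/u^K$ is negligible as well. Take $r=F-F_1+P$.

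For the last statement, note that $c(x)\partial_x$ is a convex combination of $\partial_x$ and $x^2\partial_x$, which are smooth vector fields on the projective line. Thus $\|\partial_\theta^lF\|_\infty\le C_l(m/\Om)^l$, and $|\hat F_k|\le C_l\Om^{-l}$ for $|k|>m$.
\end{proof}

The next theorem shows that the error inside the band $|\xi|<\Om$ can be prescribed almost at will. The construction is a smooth cutoff in the spirit of de la Vall\'ee Poussin.

\begin{theorem}\label{scalar}
Fix $j\in\N_0$, $K\in\N$ and $g\in C^\infty(\R)$ such that $g(x)=(ix)^{-j}$ outside a compact subset of $(-1,1)$. There are $r\in\Rm$ and a negligible $\rho$ with
\begin{equation}\label{repr}
\varphi_j(i\xi)-r(i\xi)=\Om^{-j}e^{i\xi}g(x)+u^K\rho,\qquad\xi\in\R .
\end{equation}
\end{theorem}

\begin{proof}
Set $\chi=1-(ix)^jg\in C_c^\infty(-1,1)$ and
\[
F=\varphi_j(i\xi)-\Om^{-j}e^{i\xi}g(x)=\chi(x)\varphi_j(i\xi)-\sum_{l<j}\frac{\Om^{l-j}}{l!}(ix)^lg(x).
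\]
We check the assumptions of Lemma~\ref{trunc} with $J=\{0,\dots,m\}$. The functions $(ix)^lg$ in the sum are smooth on the projective line. By that lemma, they satisfy the derivative bounds, and their coefficients with $k>m$ are $\Oi$. The term $\chi\varphi_j$ is a superposition of the functions $\chi(x)e^{it\xi}$, $0\le t\le1$, of total weight at most one. Its derivative bounds follow from \eqref{par}, and its coefficients with $k>m$ are $\Oi$ by Lemma~\ref{osc}(a).

It remains to treat $k<0$. The function $g$ (or $g-1$, if $j=0$) lies in $L^2$ together with all its derivatives. By Plancherel's theorem and the Cauchy--Schwarz inequality, $g(x)=\int e^{itx}d\kappa(t)$ with a finite measure $\kappa$ whose tails decay faster than any power. Therefore
\[
F=\varphi_j(i\xi)-\Om^{-j}\int_{t\ge-\Om}e^{i\xi(1+t/\Om)}\,d\kappa(t)+\Oi
\]
uniformly in $\xi$. The first two terms extend to bounded holomorphic functions on $\operatorname{Re}z<0$, that is, on $|w|<1$. Their coefficients with $k<0$ vanish.
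\end{proof}

Outside the band, the exponential cannot be reproduced.

\begin{lemma}\label{outside}
Fix $j\in\N_0$, $q\ge0$ and $h\in C_c^\infty(\R\setminus[-1,1])$. If $r\in\Rm$ satisfies $|\varphi_j(i\xi)-r(i\xi)|\le|\xi|^q$ on $\R$, then
\[
\int(\varphi_j-r)(i\xi)\,e^{-i\xi}h(x)\,dx=\Om^{-j}\int(ix)^{-j}h(x)\,dx+\Oi .
\]
\end{lemma}

\begin{proof}
For $|\theta|\le\pi-\frac1{2m}$, we have $|\xi|\le4\gamma m\le8m^2$ and hence $|r|\le1+(8m^2)^q$. Bernstein's inequality $\|\partial_\theta r\|_\infty\le m\|r\|_\infty$ gives $\|r\|_\infty\le2+2(8m^2)^q$. The $m+1$ coefficients of $r$ are thus bounded by a power of $m$. Since $dx=(m/\Om)c\,d\theta$, the complex conjugate of Lemma~\ref{osc}(b) shows that $r$ contributes $\Oi$. Finally, $\varphi_j(i\xi)e^{-i\xi}-(i\xi)^{-j}$ is a combination of the terms $e^{-i\Om x}(i\Om x)^{l-j}$, $l<j$. Their integrals against $h$ are $\Oi$ by repeated integration by parts.
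\end{proof}

\section{Best approximation in Banach spaces}\label{s:ban}

We first show that one rational function serves a whole range of smoothness.

\begin{theorem}\label{banach}
For $j\in\N_0$ and $K\in\N$, there are functions $r\in\Rm$, independent of $A$, $v$ and $q$, such that
\[
\|\varphi_j(A)v-r(A)v\|\le C(j,K,q,\delta)\,\frac{N}{\Om^{q+j}}\,\|(-A)^qv\|
\]
for all real $q\in[0,K]$ and all $v\in\D((-A)^q)$.
\end{theorem}

\begin{proof}
Let $r$ be as in \eqref{repr}, for any $g$ with $g(x)(-ix)^{-q}\in\W$. Division by $(-z)^q$ gives
\[
\frac{\varphi_j-r}{(-z)^q}=\Om^{-q-j}e^{i\xi}g(x)(-ix)^{-q}+\rho\,u^{K-q}(\gamma-z)^{-q}
\]
on the axis. We have $\|(\gamma-z)^{-q}\|_\W=\gamma^{-q}$. The binomial series of $u^{K-q}=(1-\frac{\gamma}{\gamma-z})^{K-q}$ converges absolutely, so $\|u^{K-q}\|_\W\le C$. In the variable $y=\tan(\theta/2)$,
\[
|\rho-\rho(\pi)|+|\partial_y\rho|\le C\|\partial_\theta\rho\|_\infty/(1+|y|),
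\]
and hence $\|\rho\|_\W=\Oi$. The quotient is bounded on the axis and $\varphi_j-r$ is holomorphic at $0$, so the quotient belongs to $\mathcal A$. Now \eqref{prod} yields
\begin{equation}\label{ban}
\|\varphi_j(A)v-r(A)v\|\le N\Bigl(\Om^{-q-j}\|g(x)(-ix)^{-q}\|_\W+\Oi\Bigr)\|(-A)^qv\| .
\end{equation}
Choose $g$ to vanish near $0$. Then $g(x)(-ix)^{-q}\in\W$ for every $q\ge0$, because it is the product of $(1-ix)^{-q}$ and of a constant plus an $H^1$-function.
\end{proof}

The best constant is one of the Favard constants
\[
\Theta_k=\frac4\pi\sum_{l\ge0}\frac{(-1)^{l(k+1)}}{(2l+1)^{k+1}},\qquad k\in\N .
\]
We use two classical facts of Favard, Akhiezer, Krein and Sz.-Nagy (see \cite[Chapter~V]{Ak} and \cite{Li}).
\begin{itemize}
\item[(F1)] There is $h\in\W$ with $h(x)=(ix)^{-k}$ for $|x|\ge1$ and $\|h\|_\W=\Theta_k$.
\item[(F2)] $\Theta_k$ is the supremum of $|P(0)|$ over all trigonometric polynomials $P$ with mean zero and $\|P^{(k)}\|_\infty\le1$.
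\end{itemize}

\begin{theorem}\label{favard}
Let $q,j\in\N_0$ with $k=q+j\ge1$. Let $D_m(\gamma)$ be the least constant such that
\[
\operatorname{dist}(\varphi_j(A)v,\K_n)\le N\,D_m(\gamma)\,\|A^qv\|
\]
for all semigroups with bound $N$ on all Banach spaces and all $v\in\D(A^q)$. Then
\[
D_m(\gamma)=(\Theta_{q+j}+o(1))\,\Om^{-(q+j)} .
\]
\end{theorem}

\begin{proof}
Fix $\eps>0$. A slight dilation of the function in (F1) gives $h_0\in\W$ with $h_0=(ix)^{-k}$ outside a compact subset of $(-1,1)$ and $\|h_0\|_\W<\Theta_k+\eps$. Let $h_1$ be a smooth function that agrees with $h_0$ outside a compact subset of $(-1,1)$. Mollifications of $h_0-h_1$ converge in $\W$ by dominated convergence. We may thus assume that $h_0$ is smooth. The upper bound follows from \eqref{ban} with $g=(ix)^qh_0$.

For the lower bound, let $X$ consist of the bounded uniformly continuous functions on $\R$, and let $(e^{tA}v)(y)=v(y+t)$, so that $N=1$. Let $Y$ be the space of all $v\in\D(A^q)$ with $(r(A)v)(0)=0$ for every $r\in\Rm$. On $Y$ we have $|(\varphi_j(A)v)(0)|\le D_m\|A^qv\|$. By the Hahn--Banach theorem, this functional extends from $Y$ to $\D(A^q)$ with the same bound. The extension differs from $v\mapsto(\varphi_j(A)v)(0)$ by a functional that vanishes on $Y$. Since $\Rm$ has finite dimension, there is thus one $r\in\Rm$ with
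\begin{equation}\label{hb}
|((\varphi_j-r)(A)v)(0)|\le D_m\|A^qv\|,\qquad v\in\D(A^q).
\end{equation}
Taking $v(y)=e^{i\xi y}$ and using $D_m\le1$, we see that Lemma~\ref{outside} applies to $r$.

Let $P(t)=\sum_{l\ne0}c_le^{ilt}$ be as in (F2). Inserting $v(y)=P^{(j)}(\Om x(y-1))$ with $x>0$ in \eqref{hb} gives
\[
\Bigl|\sum_lc_l(il)^j(\varphi_j-r)(il\Om x)\,e^{-il\Om x}\Bigr|\le D_m(\Om x)^q .
\]
Multiply by $x^j$ and integrate against a smooth probability density supported in $(1,1+\eps)$. Lemma~\ref{outside}, applied to each term after the substitution $lx\to x$, yields
\[
\Om^{-j}|P(0)|\le D_m\Om^q(1+\eps)^{k}+\Oi .
\]
As $P$ and $\eps$ are arbitrary, the lower bound follows.
\end{proof}

\section{The resolvent Krylov subspace method in Hilbert spaces}\label{s:hil}

From now on, $A$ generates a contraction semigroup on a Hilbert space, and $P_n$ is the orthogonal projection onto $\K_n$. For $v\in\D(A)$, the compression $L_n=P_nA|_{\K_n}$ is dissipative and has the exactness property (cf.\ \cite{BR})
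\begin{equation}\label{exact}
r(L_n)v=r(A)v,\qquad r\in\Rm .
\end{equation}
Indeed, for $y\in\K_{n-1}$ we have $(\gamma-L_n)(\gamma-A)^{-1}y=P_ny=y$, and \eqref{exact} follows by induction.

The main obstacle is that no bound of $\|L_n^qv\|$ by $\|A^qv\|$ is available. In \cite{GG17}, this is overcome by smoothing $v$ inside the subspace. We instead majorize the scalar error by an element of $\Rm$, which costs nothing in the constant.

\begin{lemma}\label{major}
Let $r,s\in\Rm$ with $|\varphi_j-r|\le|s|$ on $i\R$. Assume that $s$ has no zeros in $\operatorname{Re}z<0$ and that $s(\infty)\ne0$. Then
\[
\|\varphi_j(A)v-r(A)v\|\le\|s(A)v\|,\qquad\|\varphi_j(A)v-\varphi_j(L_n)v\|\le2\|s(A)v\| .
\]
\end{lemma}

\begin{proof}
The singularities of $h=(\varphi_j-r)/s$ on $i\R$ are removable, so $h\in\mathcal A$ and $\sup_{i\R}|h|\le1$. The first bound follows from $\varphi_j-r=hs$. Applying \eqref{exact} to both $r$ and $s$, we find
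\[
\varphi_j(A)v-\varphi_j(L_n)v=(h(A)-h(L_n))\,s(A)v ,
\]
and $h(A)$ and $h(L_n)$ are contractions.
\end{proof}

\begin{theorem}\label{upper}
Let $j\in\N_0$ and $q\ge0$. For all $v\in\D(A)\cap\D((-A)^q)$,
\begin{align*}
\|\varphi_j(A)v-\varphi_j(L_n)v\|&\le(2+o(1))\,\Om^{-(q+j)}\|(-A)^qv\|,\\
\operatorname{dist}(\varphi_j(A)v,\K_n)&\le(1+o(1))\,\Om^{-(q+j)}\|(-A)^qv\|,
\end{align*}
where $o(1)$ depends only on $m$, $q$, $j$ and $\delta$.
\end{theorem}

\begin{proof}
Fix $\eps\in(0,1)$, an integer $K>q$, and $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1+\eps,1-\eps]$. Put $\beta=((1-\eps)\Om)^{-j}$. We apply Theorem~\ref{scalar} to $g=(1-\chi)(ix)^{-j}$ and Lemma~\ref{trunc} to $1-\chi$, both with $2K$ in place of $K$, and take the real part in the second case. This gives $r\in\Rm$, a real trigonometric polynomial $p_0$ of degree at most $m$, and a positive $\eta=\Oi$ with
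\[
|\varphi_j-r|\le\beta(1-\chi)+\eta|u|^{2K},\qquad|1-\chi-p_0|\le\eta|u|^{2K}
\]
on the axis. For large $m$ we have $\beta,\eta\le1$. The function $p=\beta^2p_0+4\eta|u|^{2K}$ is a trigonometric polynomial of degree at most $m$, and
\begin{equation}\label{sandwich}
|\varphi_j-r|^2\le\beta^2(1-\chi)+3\eta|u|^{2K}\le p\le\beta^2(1-\chi)+5\eta|u|^{2K}.
\end{equation}
By the Fej\'er--Riesz theorem, $p=|s|^2$ for a polynomial $s$ in $w$ of degree at most $m$ without zeros in $|w|<1$. Moreover, $p>0$ at $\theta=\pi$. Hence Lemma~\ref{major} applies.

Since $1-\chi$ vanishes for $|\xi|\le(1-\eps)\Om$ and $|u|^{K}\le(|\xi|/\gamma)^q$, the last inequality in \eqref{sandwich} gives
\[
|s(i\xi)|\le\bigl(((1-\eps)\Om)^{-q-j}+\Oi\bigr)|\xi|^q .
\]
Thus $s/(-z)^q\in\mathcal A$, and \eqref{prod} yields
\[
\|s(A)v\|\le\bigl(((1-\eps)\Om)^{-q-j}+\Oi\bigr)\|(-A)^qv\| .
\]
As $\eps$ is arbitrary, the theorem is proved.
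\end{proof}

\begin{remark}
The proof uses only that $L_n$ is dissipative and satisfies \eqref{exact}. It therefore covers the shift-and-invert variant $\hat L_n=\gamma-S^{-1}$ with $S=P_n(\gamma-A)^{-1}|_{\K_n}$ \cite{EH,MN}, for which the assumption $v\in\D(A)$ can be dropped. Indeed,
\[
\operatorname{Re}(Sy,y)\ge\gamma\|(\gamma-A)^{-1}y\|^2\ge\gamma\|Sy\|^2
\]
shows that $\hat L_n$ exists and is dissipative, and $Sy=(\gamma-A)^{-1}y$ for $y\in\K_{n-1}$.
\end{remark}

\begin{remark}
For skew-adjoint $A$, \eqref{sandwich} bounds the error by $2\beta\|v_{\rm out}\|+\Oi\|v\|$, where $v_{\rm out}$ is the spectral component of $v$ in $|\xi|>(1-\eps)\Om$. For general $A$, the functions $\Om^{q+j}s/(-z)^q$ tend to zero pointwise and boundedly on $i\R$. By dominated convergence for the dilation $\tilde A$, the error is $o(\Om^{-q-j})$ for each fixed pair $A$, $v$ as in Theorem~\ref{upper}.
\end{remark}

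\section{Sharpness of the error bounds}\label{s:sharp}

Let $q+j>0$. For any $\gamma>0$, we denote by $E_m(\gamma)$ and $d_m(\gamma)$ the least constants in
\begin{align*}
\|\varphi_j(A)v-\varphi_j(L_n)v\|&\le E_m(\gamma)\|(-A)^qv\|,\\
\operatorname{dist}(\varphi_j(A)v,\K_n)&\le d_m(\gamma)\|(-A)^qv\|,
\end{align*}
taken over all Hilbert space contraction semigroups and all $v\in\D(A)\cap\D((-A)^q)$. Clearly $E_m\ge d_m\ge d_{m+1}$.

\begin{lemma}\label{minimax}
If $d_m(\gamma)<\infty$, there is $r\in\Rm$ with $|\varphi_j(i\xi)-r(i\xi)|\le d_m(\gamma)|\xi|^q$ on $\R$.
\end{lemma}

\begin{proof}
Let $Z\subset\R\setminus\{0\}$ be finite with more than $m$ points, and let $\mu$ be a probability vector on $Z$. For $A=\operatorname{diag}(i\xi)_{\xi\in Z}$ and $v_\xi=\sqrt{\mu_\xi}\,|\xi|^{-q}$, the definition of $d_m$ gives
\[
\min_{r\in\Rm}\sum_{\xi\in Z}\mu_\xi\,|\xi|^{-2q}|(\varphi_j-r)(i\xi)|^2\le d_m^2 .
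\]
The sum is linear in $\mu$ and convex in $r$. By the minimax theorem, some $r$ satisfies the asserted inequality on $Z$. For each $Z$, these $r$ form a compact set, and the finite intersection property finishes the proof.
\end{proof}

To attain the factor $2$, we use finite-dimensional versions of Clark's operators \cite{Cl}. Given $p_k\in\C$ with $y_k=\operatorname{Re}p_k>0$, let
\[
b_k=\frac{z+\bar p_k}{z-p_k},\qquad B_k=b_1\cdots b_k,\qquad B_0=1,\qquad e_k=\frac{\sqrt{y_k}}{p_k-z}\,B_{k-1}.
\]
The $e_k$ are the Takenaka--Malmquist functions. They are orthonormal in $L^2(i\R,d\xi/\pi)$, and $e_1,\dots,e_J$ span the space $H_J$ of functions $P/\prod_{k\le J}(p_k-z)$ with $\deg P<J$.

\begin{lemma}\label{model}
The formula
\[
M_Jh=zh-\tfrac12(1+B_J)\lim_{z\to\infty}zh(z)
\]
defines a skew-Hermitian operator on $H_J$ with $B_J(M_J)=-I$ and $\|M_J\|\le\max|p_k|+\sum y_k$. Its compression to $H_{J-1}$ is $M_{J-1}$.
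\end{lemma}

\begin{proof}
From $B_k-B_{k-1}=-2\sqrt{y_k}\,e_k$, we obtain
\[
B_{k-1}=\tfrac12(1+B_J)-\sum_{l<k}\sqrt{y_l}\,e_l+\sum_{k\le l\le J}\sqrt{y_l}\,e_l .
\]
Insert this in $ze_k=p_ke_k-\sqrt{y_k}B_{k-1}$ and use $\lim ze_k=-\sqrt{y_k}$. The result is
\[
M_Je_k=i(\operatorname{Im}p_k)\,e_k+\sum_{l\le J}\operatorname{sgn}(k-l)\sqrt{y_ky_l}\,e_l .
\]
This matrix is skew-Hermitian, obeys the norm bound, and has entries that do not depend on $J$. If $M_Jh=\zeta h$ with $h\ne0$, then $\zeta\in i\R$ and $(z-\zeta)h$ is a nonzero multiple of $1+B_J$. Hence $B_J(\zeta)=-1$ for every eigenvalue $\zeta$.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{sharp}
Let $j\in\N_0$ and $q\ge0$ with $q+j>0$. Uniformly for $\gamma\in I_m$,
\[
E_m(\gamma)=\frac{2+o(1)}{(\gamma(2m-\gamma))^{(q+j)/2}},\qquad d_m(\gamma)=\frac{1+o(1)}{(\gamma(2m-\gamma))^{(q+j)/2}} .
\]
The lower bound for $E_m$ is attained by skew-Hermitian matrices of order $n+1$.
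\end{theorem}

\begin{proof}
The upper bounds are Theorem~\ref{upper}. For $d_m$, apply Lemma~\ref{outside} to the function $r$ of Lemma~\ref{minimax}, with $(ix)^{-j}h$ a probability density supported in $(1,1+\eps)$. This gives $\Om^{-j}\le d_m\Om^q(1+\eps)^{q+j}+\Oi$, as required. It remains to bound $E_m$ from below.

\emph{The example.} Fix an integer $\nu$ with $(\nu-1)\delta/16>2q$, and set
\[
\sigma=\Om\lambda^{-3/4},\qquad\Delta=\Om\lambda^{-5/8},\qquad l=\lceil\lambda^{7/8}m/\Om\rceil,\qquad k=n-\nu+l .
\]
For large $m$ we have $\nu\le l\le m$. Define $\xi_0=\Om x_0>0$ by $c(x_0)=k/m$. Then
\[
x_0^2=1+\frac{\Om}{\lambda}\,\frac{k-m}{m}=1+O(\lambda^{-1/8}).
\]
We call $|\xi-\xi_0|\le\Delta$ the \emph{window}. In it, $x=1+o(1)$. Choose
\[
p_1=\dots=p_\nu=p:=\sigma+i\xi_0,\qquad p_{\nu+1}=\dots=p_n=\gamma,\qquad p_{n+1}=\Om+i\xi_0,
\]
and let
\[
A=M_{n+1},\qquad v=C_0\,\frac{(\gamma-z)^{\nu-1}}{(p-z)^\nu},
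\]
with $C_0>0$ such that $\|v\|=1$. The $n$ functions $(\gamma-z)^{-t}v$, $t=0,\dots,m$, form a basis of $H_n$. For $t\ge1$ they are $O(z^{-2})$ at infinity, so $A$ acts on them as multiplication by $z$. Consequently, $\K_n=H_n$, $L_n=M_n$, and $r(A)v=r(L_n)v=rv$ for $r\in\Rm$.

\emph{Concentration in the window.} Let $\omega=\bigl((z-i\xi_0)/(\gamma-z)\bigr)^{\nu-1}\in\Rm$ and $\Gamma=|\gamma-i\xi_0|$. We have
\[
\|\omega v\|^2=\frac{C_0^2}\pi\int_\R\frac{t^{2\nu-2}\,dt}{(\sigma^2+t^2)^\nu}\le\frac{C_0^2}\sigma,\qquad
1=\|v\|^2\ge\frac{C_0^2}{\pi}\,\frac{\sigma\,\Gamma^{2\nu-2}}{(2\sigma^2)^\nu},
\]
where the second inequality comes from the interval $[\xi_0,\xi_0+\sigma]$. Hence $\|\omega v\|\le C(\sigma/\Gamma)^{\nu-1}$. Outside the window, $|\omega(i\xi)|\ge(\Delta/(2\Gamma))^{\nu-1}$, because $\Delta\le\Gamma$. For $A$ as well as for $L_n$, the spectral component of $v$ outside the window therefore has norm at most
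\[
C(\sigma/\Delta)^{\nu-1}=C\lambda^{-(\nu-1)/8}=o(m^{-2q}).
\]
Since $\|A\|=O(m^2)$, it follows that
\begin{equation}\label{mom}
\|(-A)^qv\|\le(1+o(1))\,\Om^q .
\end{equation}
It also follows that $f(A)v=o(1)$ and $f(L_n)v=o(1)$ whenever $f$ is uniformly bounded on the axis and $o(1)$ in the window.

\emph{The exponential in the window.} By \eqref{par}, the phase $\xi-k\theta$ has the $\xi$-derivative $(x^2-x_0^2)/(a^2+x^2)$. Across the window, it varies by
\[
O\bigl(\Delta\lambda^{-5/8}/(1+a^2)\bigr)=O(\lambda^{-1/4}).
\]
There, $e^{i\xi}$ thus equals a unimodular constant times $w^k$, up to $o(1)$. Moreover, $w^k=\pm w^lb_1^{-\nu}B_n$, since $B_n=b_1^\nu(-w)^{n-\nu}$.

As a function of $w$, $b_1$ is a Blaschke factor whose zero $w_0$ satisfies
\[
1-|w_0|^2=\frac{4\gamma\sigma}{|\gamma+p|^2}\ge\frac{\sigma}{Cm}.
\]
On the circle $|w|=1+\frac12(1-|w_0|)$ we have $|b_1|\le3$. By Cauchy's estimates, $b_1^\nu$ differs on $|w|=1$ from its Taylor polynomial of degree $l$ by at most $Cm\exp(-\lambda^{1/8}/C)=o(1)$. Taking complex conjugates and multiplying by $w^l$, we see that $w^lb_1^{-\nu}$ is within $o(1)$ of $\Rm$ on the whole axis.

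Now take $r$ from Theorem~\ref{scalar}, with any admissible $g$, and note that $g(x)=i^{-j}+o(1)$ in the window. Altogether, there is $r_1\in\Rm$ with $|r_1|=1+o(1)$ on the axis such that
\[
\Om^j(\varphi_j-r)-r_1B_n
\]
is uniformly bounded on the axis and $o(1)$ in the window.

\emph{The error.} In the window, $b_{n+1}=-1+o(1)$, and so $B_n=-B_{n+1}+o(1)$. Lemma~\ref{model} now gives $B_n(A)v=v+o(1)$, whereas $B_n(L_n)v=-v$. With \eqref{exact}, we conclude that
\begin{align*}
\Om^j\bigl(\varphi_j(A)v-\varphi_j(L_n)v\bigr)&=r_1(A)B_n(A)v-r_1(L_n)B_n(L_n)v+o(1)\\
&=2r_1(A)v+o(1).
\end{align*}
This vector has norm $2+o(1)$. Together with \eqref{mom}, this proves the theorem.
\end{proof}

\section{The choice of the poles}\label{s:shift}

We now admit all shifts $\gamma>0$ and continue to assume $q+j>0$.

\begin{theorem}\label{shift}
\emph{(a)} For large $m$, $d_m(\gamma)$ and $E_m(\gamma)$ are bounded below by a positive constant, uniformly for $\gamma\le1/m$ and for $\gamma\ge(2+\delta)m$.

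\emph{(b)} We have $\inf_{\gamma>0}E_m(\gamma)=(2+o(1))\,m^{-(q+j)}$. A sequence of shifts satisfies $m^{q+j}E_m(\gamma_m)\to2$ if and only if $\gamma_m/m\to1$.
\end{theorem}

\begin{proof}
(a) Otherwise, $d_m(\gamma_m)\to0$ along a subsequence that stays in one of the two ranges. The functions $r_m$ of Lemma~\ref{minimax} then converge to $\varphi_j$ on $i\R$, and eventually $|r_m(i\xi)|\le1+|\xi|^q$. Apply the maximum principle to $r_m(1-z)^{-q}$ in the left half-plane and to $r_mw^{-m}(1+z)^{-q}$ in the right half-plane. This gives
\[
|r_m(z)|\le2(1+|z|)^q\max\{1,|w|^m\}.
\]
Locally uniformly in $\C\setminus\{0\}$, the factor $|w|^m$ is at most $(1+o(1))e^{2/|z|}$ in the first range and at most $(1+o(1))e^{2|z|/(2+\delta)}$ in the second. By Vitali's theorem, $r_m\to\varphi_j$ in $\C\setminus\{0\}$. This contradicts $\varphi_j(t)\sim e^tt^{-j}$ as $t\to+\infty$.

(b) Take $\delta=\frac14$. For $\gamma\in I_m$, the claim follows from Theorem~\ref{sharp} and $\Om^2=m^2-(m-\gamma)^2$. It suffices to show that $m^{q+j}d_m(\gamma)\to\infty$ uniformly for $\gamma\notin I_m$. By (a), two ranges remain.
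\begin{itemize}
\item For $1/m<\gamma<m^{-3/4}$, put $m'=\lceil m^{4/3}\rceil$.
\item For $2m-m^{7/12}<\gamma<3m$, put $m'=\lceil\gamma/2+m^{2/3}\rceil$.
\end{itemize}
In both cases $m'\ge m$, $\gamma\in I_{m'}$ and $\gamma(2m'-\gamma)=O(m^{5/3})$. Now use $d_m\ge d_{m'}$ and Theorem~\ref{sharp}.
\end{proof}

For a step size $\tau$, we replace $A$ by $\tau A$. The space generated by $(m-\tau A)^{-1}$ then yields an error of at most
\[
(2+o(1))\,m^{-j}(\tau/m)^q\|(-A)^qv\|
\]
with a single factorization. If $m$ is not known in advance, one can run the method for $m=1,2,4,\dots$, which at most doubles the number of solves.

Finally, we compare with arbitrary rational Krylov subspaces. For the scalar problem, the optimality of the order $m^{-q}$ is known from the approximation of delay systems \cite{GLP}. In the following elementary version, the poles may depend on both $A$ and $v$.

\begin{theorem}\label{poles}
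For $m\ge1$ and $M=2m+j$, there are a skew-Hermitian matrix $A$ and a vector $v$ such that
\[
\|\varphi_j(A)v-r(A)v\|\ge\tfrac12(2\pi M)^{-(q+j)}\|(-A)^qv\|>0
\]
for every $r=P/Q$ with $\deg P,\deg Q\le m$ and $Q(A)$ invertible.
\end{theorem}

\begin{proof}
Let $A=\operatorname{diag}(i\pi l)$, $0<|l|\le2M$, and $v=(1,\dots,1)^T$. Write $z^j(\varphi_j-r)=e^z-\tilde P/Q$ with $\deg\tilde P\le m+j$. The real polynomial $T(\xi)=\operatorname{Re}\bigl(\tilde P(i\xi)\overline{Q(i\xi)}\bigr)$ has degree at most $M$. If $|e^z-\tilde P/Q|<1$ at $z=i\pi l$, then $(-1)^lT(\pi l)>0$.

Group the nodes into $2M$ disjoint pairs of consecutive integers $l$. Since $T$ has at most $M$ sign changes, this inequality can hold at both nodes of at most $M$ pairs. Hence $|\varphi_j-r|\ge(2\pi M)^{-j}$ at $M$ or more nodes. The claim follows from $\|(-A)^qv\|\le2\sqrt M\,(2\pi M)^q$.
\end{proof}

\section{Conclusion}

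The worst-case accuracy of the resolvent Krylov subspace is governed by the single quantity $\Om=\sqrt{\gamma(2m-\gamma)}$. The asymptotic constant is $1$ for the best approximation in Hilbert spaces, $2$ for the Krylov approximation, and a Favard constant for the best approximation in Banach spaces. With $\gamma=m$, one real pole attains the best order that any rational Krylov method can have, for all smoothness indices at once. Our constants are asymptotic, and we have not quantified the $o(1)$ terms. For shifts outside $I_m$, we have shown that the error is of larger order than $m^{-(q+j)}$, but we have not determined its precise size.

\begin{thebibliography}{99}
\bibitem{AM} L.~Abadias and P.~J. Miana, \emph{$C_0$-semigroups and resolvent operators approximated by Laguerre expansions}, arXiv:1311.7542.
\bibitem{Ak} N.~I. Achieser, \emph{Theory of Approximation}, Ungar, New York, 1956.
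\bibitem{An} J.-E. Andersson, \emph{Approximation of $e^{-x}$ by rational functions with concentrated negative poles}, J. Approx. Theory, 32 (1981), pp.~85--95.
\bibitem{BR} B.~Beckermann and L.~Reichel, \emph{Error estimates and evaluation of matrix functions via the Faber transform}, SIAM J. Numer. Anal., 47 (2009), pp.~3849--3883.
\bibitem{BT} P.~Brenner and V.~Thom\'ee, \emph{On rational approximations of semigroups}, SIAM J. Numer. Anal., 16 (1979), pp.~683--694.
\bibitem{Cl} D.~N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math., 25 (1972), pp.~169--191.
\bibitem{ER} M.~Egert and J.~Rozendaal, \emph{Convergence of subdiagonal Pad\'e approximations of $C_0$-semigroups}, J. Evol. Equ., 13 (2013), pp.~875--895.
\bibitem{EH} J.~van den Eshof and M.~Hochbruck, \emph{Preconditioning Lanczos approximations to the matrix exponential}, SIAM J. Sci. Comput., 27 (2006), pp.~1438--1457.
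\bibitem{GLP} K.~Glover, J.~Lam, and J.~R. Partington, \emph{Rational approximation of a class of infinite-dimensional systems I: Singular values of Hankel operators}, Math. Control Signals Systems, 3 (1990), pp.~325--344.
\bibitem{Go} T.~G\"ockler, \emph{Rational Krylov subspace methods for $\varphi$-functions in exponential integrators}, PhD thesis, Karlsruhe Institute of Technology, 2014.
\bibitem{GG13} T.~G\"ockler and V.~Grimm, \emph{Convergence analysis of an extended Krylov subspace method for the approximation of operator functions in exponential integrators}, SIAM J. Numer. Anal., 51 (2013), pp.~2189--2213.
\bibitem{GG14} T.~G\"ockler and V.~Grimm, \emph{Uniform approximation of $\varphi$-functions in exponential integrators by a rational Krylov subspace method with simple poles}, SIAM J. Matrix Anal. Appl., 35 (2014), pp.~1467--1489.
\bibitem{GT} A.~Gomilko and Yu.~Tomilov, \emph{Rational approximation of operator semigroups via the $\mathcal B$-calculus}, arXiv:2403.14411.
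\bibitem{Gr} V.~Grimm, \emph{Resolvent Krylov subspace approximation to operator functions}, BIT, 52 (2012), pp.~639--659.
\bibitem{GG17} V.~Grimm and T.~G\"ockler, \emph{Automatic smoothness detection of the resolvent Krylov subspace method for the approximation of $C_0$-semigroups}, arXiv:1701.08046.
\bibitem{Ha} M.~Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, Basel, 2006.
\bibitem{HO} M.~Hochbruck and A.~Ostermann, \emph{Exponential integrators}, Acta Numer., 19 (2010), pp.~209--286.
\bibitem{Li} F.~Littmann, \emph{Entire approximations to the truncated powers}, Constr. Approx., 22 (2005), pp.~273--295.
\bibitem{MN} I.~Moret and P.~Novati, \emph{RD-rational approximations of the matrix exponential}, BIT, 44 (2004), pp.~595--615.
\bibitem{SF} B.~Sz.-Nagy and C.~Foias, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, Amsterdam, 1970.
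\bibitem{XZ1} F.~Xue and T.~Zhang, \emph{Uniform Chebyshev asymptotics for repeated-pole rational approximation of the exponential}, arXiv:2609.21028.
\bibitem{XZ2} F.~Xue and T.~Zhang, \emph{Convergence of repeated-pole rational approximation of the exponential on infinite sectors}, arXiv:2610.09251.
\end{thebibliography}

\end{document}
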